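\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Nec}{Nec}
\DeclareMathOperator{\In}{In}

\title{Colored polygon and simplex equations and higher Segal objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mihalache and Mochida identified set-theoretic solutions of polygon equations with the $d$-Segal semi-simplicial sets that are trivial below degree $d$. We prove that all $d$-Segal semi-simplicial objects, in any category with finite limits, are equivalent to solutions of colored polygon equations. The same proof identifies $d$-Segal semi-cubical objects with solutions of colored simplex equations, which answers a question of those authors. Both equivalences come from a coherence theorem: for $m$-truncated objects of an $\infty$-category, being $d$-Segal amounts to being $(d+m+1)$-coskeletal and $d$-Segal up to degree $d+m+2$. Both bounds are optimal for all $d\geq1$ and $m\geq0$, and the case of simplicial sets is a theorem of Hackney. As an application, every set-theoretic solution of the $n$-gon equation, $n\geq5$, gives a linear solution of the $(n-3)$-simplex equation.
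\end{abstract}

\maketitle

\section{Introduction}

The pentagon equation $T_{12}T_{13}T_{23}=T_{23}T_{12}$ and the Yang--Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ each belong to an infinite family. The first family consists of the polygon equations of Dimakis and M\"uller-Hoissen~\cite{DM}, and the second of the simplex equations~\cite{BS}. A polygon equation compares the two halves of the boundary of a simplex, and a simplex equation does the same for a cube.

The higher Segal conditions~\cite{DK,Pog,Dyc} require an $N$-simplex to be freely determined by its restriction to the lower or upper triangulation of a $d$-dimensional cyclic polytope. Dyckerhoff and Kapranov~\cite[Corollary~3.7.4]{DK} related the case $d=2$ to bijective solutions of the pentagon equation. Mihalache and Mochida~\cite[Theorem~7.3]{MM} extended this to every $d$: set-theoretic solutions of the $(d+3)$-gon equation and its dual are equivalent to lower or upper $d$-Segal semi-simplicial sets that are \emph{reduced}, meaning that they have a single simplex in each degree below $d$. This hypothesis is restrictive. For $d\geq2$ it excludes every simplicial set except the point \cite[Proposition~7.1]{MM}. In their final remark, they ask whether the semi-cubical sets that Korepanov, Sharygin, and Talalaev~\cite{KST} attach to simplex equations satisfy a Segal condition, and they suggest formulating one with cubillages of cyclic zonotopes.

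The closest result without reducedness is due to Hackney~\cite{Hac}: a simplicial set is lower or upper $d$-Segal if and only if it is $(d+1)$-coskeletal and satisfies that condition in degrees $d+1$ and $d+2$. He also shows that this fails for simplicial spaces. For spaces, Dyckerhoff~\cite{Dyc} describes the Segal conditions through higher categories of correspondences (see also \cite{GHS}), a description that involves all degrees at once.

\medskip

Our purpose is to prove the equivalence of \cite{MM} without reducedness, in any category with finite limits, and for simplices and cubes simultaneously (Theorem~\ref{thm:main}). To this end we let the faces of dimension less than $d$ carry colors too:
\begin{align*}
\text{colored solutions of the (dual) $(d+3)$-gon equation}&\;\simeq\;\text{$d$-Segal semi-simplicial objects},\\
\text{colored solutions of the $(d+1)$-simplex equation}&\;\simeq\;\text{$d$-Segal semi-cubical objects}.
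\end{align*}
Here the Segal condition is the lower or the upper one, and invertible solutions correspond to objects satisfying both. For reduced sets, the first line is the theorem of Mihalache and Mochida. The second line answers their question and shows that the condition they suggest characterizes the semi-cubical sets of \cite{KST}.

We also determine what replaces a single equation when the colors form spaces. If they are $m$-truncated, a Segal object consists of an operation and $m$ successive homotopies, subject to one equation. Precisely, an object is $d$-Segal if and only if it is $(d+m+1)$-coskeletal and $d$-Segal up to degree $d+m+2$ (Theorem~\ref{thm:coherence}). For $d\geq1$ neither number can be lowered, even for reduced objects (Proposition~\ref{prop:sharp}). Hackney's theorem is the case $m=0$ for simplicial sets. We use neither his theorem nor that of \cite{MM} in the proofs.

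\medskip

Colors are useful even if one cares only about the usual equations. In \cite{KS,DM,MM2}, solutions of the $(n-1)$- and $(n-2)$-simplex equations are built from solutions of the $n$-gon equation and its dual that satisfy an extra compatibility relation. The pentagon equation is also related to the Yang--Baxter equation~\cite{Kas}, and the introduction of \cite{MM2} asks for a relation between the $n$-gon and $(n-3)$-simplex equations in general. We give one. For $d\geq3$, the cubical cobar construction turns $d$-Segal semi-simplicial sets into $(d-1)$-Segal semi-cubical sets, which are not reduced (Theorem~\ref{thm:cobar}). From any one set-theoretic solution of the $n$-gon equation we then obtain a linear, non-invertible solution of the $(n-3)$-simplex equation.

\medskip

Section~\ref{sec:def} sets up the Segal conditions for both shapes, and Section~\ref{sec:eq} introduces the colored equations. Section~\ref{sec:structure} contains the coherence theorem. The examples of Section~\ref{sec:examples} show that it is optimal. In Section~\ref{sec:main}, we prove the equivalence and apply it to pass from polygon equations to simplex equations.

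\section{Definition of the Segal conditions}\label{sec:def}

\subsection{Notation}

We treat two cases together. In the \textbf{simplicial case} $P^N=\Delta^N$, and in the \textbf{cubical case} $P^N=I^N=[0,1]^N$. Faces are nonempty. A $k$-face is identified with $P^k$ by preserving the order of its vertices, or of its free coordinates. A subcomplex is a set of faces closed under passing to smaller faces, and a face also stands for the subcomplex it generates.

Each facet $f$ of $P^N$ has an \textbf{index} and a \textbf{sign} $s(f)\in\{+,-\}$:
\begin{itemize}
\item the facet $\partial_i$ of $\Delta^N$ omitting the vertex $i$, where $0\leq i\leq N$, has index $i$ and sign $(-1)^i$;
\item the facet $\partial_i^\alpha=\{t_i=\alpha\}$ of $I^N$, where $1\leq i\leq N$ and $\alpha\in\{0,1\}$, has index $i$ and sign $(-1)^{i+\alpha}$.
\end{itemize}
For a face $\tau$, let $F(\tau)$ be the set of facets containing it. Its $N-\dim\tau$ elements have distinct indices, and we order them by index. Conversely, any set of at most $N$ facets with distinct indices is $F(\tau)$ for a unique $\tau$. Suppose that $\sigma\cap f$ is a facet of a face $\sigma$, and that exactly $r$ elements of $F(\sigma)$ precede $f$. Passing to $\sigma$ lowers the index of $f$ by $r$, so
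\begin{equation}\label{eq:sign}
\text{the sign of $\sigma\cap f$ in $\sigma$ is }(-1)^r s(f).
\end{equation}

\subsection{Absolutely positive and negative faces}

The following terminology is adapted from \cite{KST,MM}.

\begin{defi}
Let $\eps$ be a sign and $0\leq j\leq N$. A $j$-face of $P=P^N$ has \textbf{absolute sign} $\eps$ if it has sign $\eps$ in every $(j+1)$-face containing it. These faces generate a subcomplex $B_j^\eps=B_j^\eps(P)$. We put
\[
S_j=S_j(P)\coloneqq B_j^-\cup B_j^+,\qquad S_{-1}\coloneqq\emptyset,\qquad \partial^\eps P\coloneqq B_{N-1}^\eps .
\]
Thus $B_N^\eps=P$, and $S_{N-1}$ is the boundary $\partial P$.
\end{defi}

Call a sequence of facets $f_1<\dots<f_c$ \textbf{$\eps$-alternating} if $s(f_r)=(-1)^{r-1}\eps$ for all $r$. By \eqref{eq:sign}, a face $\tau$ has absolute sign $\eps$ exactly when $F(\tau)$ is $\eps$-alternating. Hence
\begin{equation}\label{eq:alt}
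\tau\in B_j^\eps\iff\text{$F(\tau)$ contains an $\eps$-alternating sequence of length $N-j$.}
\end{equation}

\begin{rem}\label{rem:geometry}
The complex $B_d^\eps(\Delta^N)$ is the upper triangulation of the cyclic polytope for $\eps=(-1)^d$, and the lower one for the other sign \cite[Section~7.2]{MM}.

The same rule holds for cubes. Choose $u_1<\dots<u_N$ and project $I^N$ onto a cyclic zonotope by $e_i\mapsto(1,u_i,\dots,u_i^d)$. Its upper facet with a given set $J$ of $d$ free coordinates has $t_i=1$, for $i\notin J$, exactly when $\prod_{l\in J}(u_i-u_l)>0$. If $i$ is the $r$-th fixed coordinate, this product has sign $(-1)^{d-i+r}$, so the corresponding facet of $I^N$ has sign $(-1)^{d+r-1}$. For lower facets all signs are reversed. Thus $B_d^\pm(I^N)$ are the two canonical cubillages of the $d$-dimensional cyclic zonotope, which are the extreme elements of the higher Bruhat order~\cite{KV}.
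\end{rem}

The next lemma is a form of the pasting structure of simplices and cubes, known from work of Street~\cite{Str}, Kapranov--Voevodsky~\cite{KV}, and Rambau~\cite{Ram}. We give a direct proof that covers both cases.

\begin{lem}\label{lem:shelling}
Let $0\leq j<N$, and let $\eps,\eta$ be signs.
\begin{enumerate}[label=(\arabic*)]
\item $B_j^-\cap B_j^+=S_{j-1}$.
\item $B_j^\eps\subset B_{j+1}^\eta$, and the $(j+1)$-faces of $B_{j+1}^\eta$ can be listed as $\sigma_1,\dots,\sigma_t$ so that
\[
\sigma_a\cap(B_j^\eps\cup\sigma_1\cup\dots\cup\sigma_{a-1})=\partial^\eps\sigma_a\qquad(1\leq a\leq t).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a proper face $\tau$, divide $F(\tau)$ into maximal runs of equal sign, and let $\ell$ be the number of runs. The longest alternating subsequences with the two possible initial signs have lengths $\ell$ and $\ell-1$. By \eqref{eq:alt}, both sides of (1) consist of the faces with $\ell\geq N-j+1$.

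(2) The inclusion follows by deleting the first or last term of an alternating sequence. Put $c=N-j-1$. The case $c=0$ is trivial, so let $c\geq1$. Define the weight of a face $\sigma$ as the sum of the indices in $F(\sigma)$. List the faces by nondecreasing weight if $\eta=\eps$, and by nonincreasing weight if $\eta=-\eps$. Fix $\sigma=\sigma_a$ and write $F(\sigma)=(f_1<\dots<f_c)$, an $\eta$-alternating sequence. For any other facet $f$ meeting $\sigma$, let $r(f)$ be the number of $f_i$ preceding it.

First let $\sigma\cap f$ have sign $\eps$ in $\sigma$, so that $s(f)=(-1)^r\eps$ with $r=r(f)$. Suppose $\eta=\eps$. If $r=c$, then $(f_1,\dots,f_c,f)$ is $\eps$-alternating, and $\sigma\cap f\in B_j^\eps$. If $r<c$, replacing $f_{r+1}$ by $f$ gives an $\eta$-alternating sequence of smaller weight, hence an earlier face containing $\sigma\cap f$. Suppose $\eta=-\eps$. If $r=0$, then $(f,f_1,\dots,f_c)$ is $\eps$-alternating. If $r>0$, replacing $f_r$ by $f$ gives an $\eta$-alternating sequence of larger weight, hence again an earlier face. This proves the inclusion $\supset$.

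Conversely, let $\tau$ be a face of $\sigma$ outside $\partial^\eps\sigma$. Then
\[
s(f)=-(-1)^{r(f)}\eps\qquad\text{for all }f\in F(\tau)\setminus F(\sigma).
\]
Suppose $\eta=\eps$. In $F(\tau)$, the first element of sign $\eps$ is $f_1$, the first element after $f_r$ of the opposite sign is $f_{r+1}$, and all elements after $f_c$ have the sign of $f_c$. By induction on $r$, every $\eta$-alternating sequence $(g_1,\dots,g_c)$ in $F(\tau)$ has $g_r\geq f_r$. So it cannot be prolonged on the right.

Suppose $\eta=-\eps$. Now the last element of sign $s(f_c)$ is $f_c$, the last element before $f_{r+1}$ of the opposite sign is $f_r$, and all elements before $f_1$ have the sign of $f_1$. By descending induction, every $\eta$-alternating sequence $(g_1,\dots,g_c)$ in $F(\tau)$ has $g_r\leq f_r$. So it cannot be prolonged on the left.

In both cases $F(\tau)$ has no $\eps$-alternating subsequence of length $c+1$, that is, $\tau\notin B_j^\eps$. Comparing weights, every other $\sigma_b$ containing $\tau$ comes after $\sigma$. This proves the inclusion $\subset$.
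\end{proof}

\subsection{Definition of Segal objects}

Let $\bP$ be the category of the $P^N$, $N\geq0$, and their face inclusions, and let $\bP_{\leq r}$ be the full subcategory with $N\leq r$. Let $\cC$ be an $\infty$-category with finite limits. It may be an ordinary category, in which case equivalences are isomorphisms. A \textbf{$\bP$-object} is a functor $Z\colon\bP^{\mathrm{op}}\to\cC$, that is, a semi-simplicial or semi-cubical object. We define $\bP_{\leq r}$-objects in the same way.

For a subcomplex $K\subset P^N$ on whose faces $Z$ is defined, set
\[
Z(K)\coloneqq\lim_{\tau\in K^{\mathrm{op}}}Z_{\dim\tau}.
\]
Then $Z(\emptyset)$ is terminal and $Z(P^N)\simeq Z_N$. The nerve of the poset $K\cup L$ is the union of the nerves of $K$ and $L$, so \cite[Proposition~4.4.2.2]{HTT} gives
\begin{equation}\label{eq:glue}
Z(K\cup L)\simeq Z(K)\times_{Z(K\cap L)}Z(L).
\end{equation}

From now on we fix $d\geq0$ and a sign $\eps$.

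\begin{defi}
The object $Z$ is \textbf{$(d,\eps)$-Segal in degree $N>d$} if the restriction
\[
Z_N\longrightarrow Z(B_d^\eps(P^N))
\]
is an equivalence. It is \textbf{$(d,\eps)$-Segal}, or just \textbf{Segal}, if this holds in every degree $N>d$ in which it is defined. It is \textbf{fully $d$-Segal} if it is Segal for both signs, and \textbf{reduced} if $Z_N$ is terminal for $N<d$.
\end{defi}

By Remark~\ref{rem:geometry}, these are the usual lower and upper conditions for simplices, and the conditions suggested in \cite{MM} for cubes.

We call $Z$ \textbf{$r$-coskeletal} if $Z_N\to Z(\partial P^N)$ is an equivalence for all $N>r$. We use two standard facts \cite[Sections~4.3.2 and~A.2.9]{HTT}.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The $r$-coskeletal objects are the right Kan extensions from $\bP_{\leq r}$. Hence restriction is an equivalence from $r$-coskeletal $\bP$-objects to $\bP_{\leq r}$-objects.
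\item\label{K2} To extend a $\bP_{\leq N-1}$-object $Z$ to degree $N$ is to give an object $Z_N$ and a morphism $Z_N\to Z(\partial P^N)$.
\end{enumerate}

\section{Colored polygon and simplex equations}\label{sec:eq}

In this section $\cC$ is an ordinary category with finite limits. The $d$-faces of absolute sign $\eps$ in a simplex or cube are called its \textbf{inputs}, and those of absolute sign $-\eps$ its \textbf{outputs}.

Let $X$ be a $\bP_{\leq d}$-object. We regard $X(K)$ as the object of colorings of $K$. An \textbf{operation} on $X$ is a morphism
\[
T\colon X(\partial^\eps P^{d+1})\longrightarrow X(\partial^{-\eps}P^{d+1})
\]
that commutes with the restrictions to $X(S_{d-1}(P^{d+1}))$.

For a sign $\eta$, list the facets $\sigma_1,\dots,\sigma_t$ of $P^{d+2}$ of sign $\eta$ by increasing index if $\eta=\eps$, and by decreasing index otherwise. This is the order in the proof of Lemma~\ref{lem:shelling}. Put $K_a=B_d^\eps\cup\partial\sigma_1\cup\dots\cup\partial\sigma_a$. By that lemma, $K_{a-1}$ contains $\partial^\eps\sigma_a$, and $K_a$ is obtained by attaching $\partial^{-\eps}\sigma_a$ along $S_{d-1}(\sigma_a)$. Applying $T$ on $\sigma_a$ therefore defines a morphism $X(K_{a-1})\to X(K_a)$. We compose these morphisms and restrict to $B_d^{-\eps}\subset K_t$ to get
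\[
T^\eta\colon X(B_d^\eps(P^{d+2}))\longrightarrow X(B_d^{-\eps}(P^{d+2})).
\]

\begin{defi}
The pair $(X,T)$ is a \textbf{colored solution} if $T^-=T^+$. A morphism of colored solutions is a morphism of $\bP_{\leq d}$-objects that commutes with the operations. We write $\mathsf{Sol}_d^\eps(\cC)$ for the resulting category.
\end{defi}

\begin{rem}\label{rem:wiring}
A $d$-face of $P^{d+2}$ lies in two facets $f<g$. By \eqref{eq:sign}, it has sign $s(f)$ in $g$ and sign $-s(g)$ in $f$. If $s(f)\neq s(g)$, it is an input or an output of $P^{d+2}$, and it occurs once on each side of the equation. If $s(f)=s(g)$, it connects an output of one copy of $T$ to an input of another copy on the same side.
\end{rem}

\begin{ex}\label{ex:reduced}
Let $X$ be reduced. Then $X(K)$ is a product of copies of $X_d$, one for each $d$-face of $K$.
\begin{itemize}
\item In the simplicial case with $\eps=-$, the operation sends the colors of $\partial_1,\partial_3,\dots$ to those of $\partial_0,\partial_2,\dots$. The equation $T^-=T^+$ is the $(d+3)$-gon equation as defined in \cite[Section~3]{MM}. For $\eps=+$ it is the dual equation.
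\item In the cubical case, ordering facets by index gives $T\colon X_d^{d+1}\to X_d^{d+1}$. Label each $d$-face of $I^{d+2}$ by its pair of fixed coordinates. There is one input and one output with each label. The facet of index $i$ contributes the map $T_{(i)}$ that acts as $T$ on the factors $\{i,j\}$, $j\neq i$, taken in increasing order of $j$. For either $\eps$, the equation is
\[
T_{(1)}T_{(2)}\cdots T_{(d+2)}=T_{(d+2)}\cdots T_{(2)}T_{(1)},
\]
which is the $(d+1)$-simplex equation.
\end{itemize}
The same composites make sense for tensor powers of a vector space. Their solutions are called \textbf{linear solutions}.
\end{ex}

\begin{ex}
Let $d=1$ and $\cC=\mathsf{Set}$, so that $X$ is a quiver. A simplicial colored solution with $\eps=+$ is a category without identities. A cubical colored solution is a solution of the quiver-theoretic Yang--Baxter equation~\cite{And}.
\end{ex}

\section{Structure of Segal objects}\label{sec:structure}

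We return to an $\infty$-category $\cC$ with finite limits.

\subsection{Restriction to half of the boundary}

For simplicial objects, the results of this subsection are closely related to results of Poguntke~\cite{Pog} and Walde~\cite{Wal}; see also \cite{Dyc}.

\begin{lem}\label{lem:step}
Let $1\leq j\leq N$. If $Z_j\to Z(\partial^\eps P^j)$ is an equivalence, then so is $Z(B_j^\eta(P^N))\to Z(B_{j-1}^\eps(P^N))$, for both signs $\eta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:shelling}(2) and \eqref{eq:glue}, the second morphism is a composite of base changes of the first.
\end{proof}

\begin{prop}\label{prop:half}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Let $Z$ be a Segal $\bP_{\leq r}$-object. For every $N$, every $j$ with $d<j\leq\min(r,N)$, and both signs $\eta$, the restriction $Z(B_j^\eta(P^N))\to Z(B_d^\eps(P^N))$ is an equivalence.
\item A $\bP$-object $Z$ is Segal if and only if $Z_N\to Z(\partial^\eps P^N)$ is an equivalence for all $N>d$. In that case $Z_N\to Z(\partial^{-\eps}P^N)$ is an equivalence for all $N>d+1$.
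\end{enumerate}
\end{prop}

\begin{proof}
(1) We use induction on $j$. For every $N\geq j$, the morphism $Z(B_{j-1}^\eps(P^N))\to Z(B_d^\eps(P^N))$ is an equivalence, trivially if $j=d+1$ and by induction otherwise. Taking $N=j$ and using the Segal condition in degree $j$, we see that $Z_j\to Z(\partial^\eps P^j)$ is an equivalence. Lemma~\ref{lem:step} completes the inductive step.

(2) Let $Z$ be Segal. The assertion for $N=d+1$ is part of the definition. For $N>d+1$, both assertions follow from (1) with $j=N-1$. Conversely, under the stated condition, Lemma~\ref{lem:step} shows that each arrow in $Z_N\to Z(B_{N-1}^\eps)\to\dots\to Z(B_d^\eps)$ is an equivalence.
\end{proof}

\subsection{The coherence theorem}

Recall from \cite[Section~5.5.6]{HTT} that an object is $m$-truncated if all mapping spaces into it are $m$-truncated. Such objects are closed under limits, and every object of an ordinary category is $0$-truncated. A morphism $Y\to E$ is $t$-truncated if it is a $t$-truncated object of $\cC_{/E}$. For $t=-1$ this means a monomorphism, and for $t\leq-2$ we take it to mean an equivalence.

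\begin{prop}\label{prop:truncated}
Let $N>d$ and $m\geq0$. Let $Z$ be a Segal $\bP_{\leq N-1}$-object such that $Z_0,\dots,Z_d$ are $m$-truncated. Then
\[
q\colon Z(\partial P^N)\longrightarrow Z(B_d^\eps(P^N))
\]
is $(d+m+1-N)$-truncated.
\end{prop}

\begin{proof}
Put $E=Z(B_d^\eps)$. We show that $Z(S_j)$ is an $(m+d-j)$-truncated object of $\cC_{/E}$ for $d\leq j\leq N-1$. The case $j=N-1$ is the proposition.

Both $Z(S_d)$ and $E$ are limits of $m$-truncated objects, so the morphism between them is $m$-truncated. Let $d\leq j\leq N-2$. By Lemma~\ref{lem:shelling}(1) and \eqref{eq:glue},
\begin{equation}\label{eq:path}
Z(S_{j+1})\simeq Z(B_{j+1}^-)\times_{Z(S_j)}Z(B_{j+1}^+).
\end{equation}
This is a pullback in $\cC_{/E}$. By Proposition~\ref{prop:half}(1), both $Z(B_{j+1}^\pm)$ are terminal in $\cC_{/E}$. So for any $U\in\cC_{/E}$, the space of maps from $U$ to $Z(S_{j+1})$ is the space of paths between two points in the space of maps from $U$ to $Z(S_j)$. Such a path space in a $t$-truncated space is $(t-1)$-truncated, which completes the induction.
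\end{proof}

\begin{thm}\label{thm:coherence}
Let $m\geq0$, and let $Z$ be a semi-simplicial or semi-cubical object in $\cC$ such that $Z_0,\dots,Z_d$ are $m$-truncated. The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $Z$ is $(d,\eps)$-Segal.
\item $Z$ is $(d+m+1)$-coskeletal, and $(d,\eps)$-Segal in degrees $d+1,\dots,d+m+2$.
\item $Z$ is $(d+m+2)$-coskeletal, and $(d,\eps)$-Segal in degrees $d+1,\dots,d+m+2$.
\end{enumerate}
Consequently, among objects that are $m$-truncated in degrees at most $d$, restriction is an equivalence from Segal $\bP$-objects to Segal $\bP_{\leq d+m+2}$-objects.
\end{thm}

\begin{proof}
The Segal map in degree $N$ factors as
\[
Z_N\xrightarrow{\ \mu\ }Z(\partial P^N)\xrightarrow{\ q\ }Z(B_d^\eps(P^N)).
\]
Assume (1), and let $N\geq d+m+2$. By Proposition~\ref{prop:truncated}, $q$ is a monomorphism. It has a section because $q\mu$ is an equivalence. So $q$ is an equivalence, and hence so is $\mu$. This gives (2), and (2) clearly implies (3).

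Assume (3). Let $N\geq d+m+3$, and suppose inductively that $Z$ is Segal in degrees below $N$. Then $q$ is an equivalence by Proposition~\ref{prop:truncated}, and $\mu$ is an equivalence by assumption. This gives (1).

The last assertion follows from the equivalence of (1) and (3) together with \ref{K1}.
\end{proof}

\begin{rem}
By \ref{K2}, a Segal extension to degree $N$ is a section of $q$. For $N=d+1$ this is an operation $T$. For $N\geq d+2$ it is, by \eqref{eq:path}, a homotopy between two sections of $Z(S_{N-2})\to E$ determined by the lower degrees. The theorem says that these homotopies must be chosen up to degree $d+m+1$, that degree $d+m+2$ imposes a condition, and that nothing further is needed. For reduced semi-simplicial groupoids with $d=1$ and $\eps=+$, one finds a product, an associator, and Mac Lane's pentagon axiom.

The Segal and coskeletality conditions for a simplicial set involve only its face maps. So the case $m=0$ contains the main theorem of \cite{Hac}.
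\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Constant operations}

Let $G$ be a pointed space, and let $\In(\sigma)$ be the set of inputs of $\sigma$, which is empty if $\dim\sigma<d$. Put
\[
D(G)_N\coloneqq G^{\In(P^N)}.
\]
The restriction of $x$ to a face $\sigma$ has, at $\tau\in\In(\sigma)$, the entry $x_\tau$ if $\tau\in\In(P^N)$, and the base point otherwise. This is functorial, since an input of $P^N$ is an input of every face containing it. The $\bP$-space $D(G)$ is reduced, and its Segal maps are identities.

On the faces of a fixed $P$, it splits as a product $\prod_\tau D^\tau$ of pointed diagrams indexed by all $d$-faces $\tau$ of $P$. Here $D^\tau(\sigma)$ is $G$ if $\tau\in\In(\sigma)$, and a point otherwise. In particular, if $\tau$ is an output of $P$, then $D^\tau(\sigma)$ is a point for all $\sigma\neq\tau$.

\begin{lem}\label{lem:constant}
Let $\tau$ be an output of $P=P^N$, where $N>d$.
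\begin{enumerate}[label=(\arabic*)]
\item $D^\tau(\partial P)\simeq\Omega^{N-d-1}G$.
\item If $f\in F(\tau)$ and $\Lambda$ is the union of the facets other than $f$, then $D^\tau(\Lambda)$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $D^\tau(S_d)\simeq G$ and $D^\tau(B_d^\eps)\simeq *$. If a product of pointed maps is an equivalence, so is each factor. Thus Proposition~\ref{prop:half}(1) gives $D^\tau(B_j^\pm)\simeq *$ for $j>d$. As in \eqref{eq:path}, we get $D^\tau(S_{j+1})\simeq\Omega D^\tau(S_j)$ for $d\leq j\leq N-2$.

(2) By \eqref{eq:glue}, $D^\tau(\Lambda)$ is an iterated pullback of the values of $D^\tau$ on intersections of facets other than $f$. Such an intersection is empty or a face different from $\tau$, so all these values are points.
\end{proof}

\subsection{Optimality of the bounds}

\begin{prop}\label{prop:sharp}
Let $d\geq1$ and $m\geq0$. For both shapes and both signs $\eps$, there are reduced $\bP$-objects $Z$ and $W$ in $m$-truncated spaces such that:
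\begin{enumerate}[label=(\arabic*)]
\item $Z$ is Segal but not $(d+m)$-coskeletal.
\item $W$ is $(d+m+1)$-coskeletal and Segal up to degree $d+m+1$, but not Segal in degree $d+m+2$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=d+m+1$ and $P=P^{M+1}$. We first find a reduced Segal $\bP$-set $A$, an element $b\in A_{M+1}$, and a facet $f$ of $P$ such that
\begin{equation}\label{eq:marker}
\text{$f$ contains an output $\tau$ of $P$, and $b|_g\neq b|_f$ in $A_M$ for all facets $g\neq f$.}
\end{equation}

In the simplicial case with $(d,\eps)=(1,-)$, let $A_0$ be a point and $A_N=\{0,1\}$ for $N\geq1$. Restriction to a face of positive dimension is the identity if the face contains the vertex $0$, and the zero map otherwise. This is Segal, because the only input of $\Delta^N$ is $[0,N]$. Take $b=1$, $f=\partial_0$, and $\tau=[M,M+1]$.

In all other cases, put $c=m+2$. There is an $\eps$-alternating sequence $f_1<\dots<f_c$ such that facets $h^+$ and $h^-$ of both signs have smaller index than $f_1$. Indeed, take the indices $3,\dots,c+2$ in the simplicial case with $\eps=-$, where $d\geq2$, and take $2,\dots,c+1$ otherwise. The sequences
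\[
(f_1,f_2,\dots,f_c),\qquad(h^\eps,f_2,\dots,f_c),\qquad(h^{-\eps},f_1,\dots,f_{c-1})
\]
define two inputs $\tau_1,\tau_2$ and an output $\tau$. Let $A=D(\{0,1,2\})$, with base point $0$. Let $b$ have the entry $i$ at $\tau_i$ and $0$ elsewhere. Then \eqref{eq:marker} holds for $f=f_1$, which is the only facet containing $\tau_1$ but not $\tau_2$.

(1) Let $Z=D(K(\bZ,m))$, and identify $f$ with $P^M$. The face $\tau$ is an output of $f$. By Lemma~\ref{lem:constant}(1), the $\tau$-factor of $\mu\colon Z_M\to Z(\partial f)$ is the inclusion of $0$ in $\Omega^mK(\bZ,m)\simeq\bZ$. So $\mu$ is not an equivalence.

(2) Let $\mu'\colon Z_M\to Z(\partial f)$ have the constant value $1\in\bZ$ in the $\tau$-factor and agree with $\mu$ in the other factors. Let $W$ equal $A\times Z$ in degrees below $M$. Using \ref{K2}, put $W_M=A_M\times Z_M$, with the boundary map of $A\times Z$, except that $\mu$ is replaced by $\mu'$ on $\{b|_f\}\times Z_M$. Extend $W$ coskeletally. Restriction to $B_d^\eps(f)$ forgets the $\tau$-factor, so $W$ is Segal up to degree $M$.

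Let $\Lambda$ be the union of the facets of $P$ other than $f$. By \eqref{eq:marker}, the fiber of $W_{M+1}=W(\partial P)\to A(\partial P)$ over $b|_{\partial P}$ is the pullback of
\[
Z(\Lambda)\longrightarrow Z(\partial f)\xleftarrow{\ \mu'\ }Z_M .
\]
By Lemma~\ref{lem:constant}(2), the left map has $\tau$-coordinate $0$, whereas the right map has $\tau$-coordinate $1$. So this fiber is empty. Moreover, $A(\partial P)\to A(B_d^\eps(P))$ is injective by Proposition~\ref{prop:truncated}. Hence the Segal map of $W$ in degree $M+1$ misses the nonempty part of $W(B_d^\eps(P))$ that lies over the restriction of $b$.
\end{proof}

\section{Colored equations and the higher Segal conditions}\label{sec:main}

\subsection{The equivalence}

Let $\cC$ be an ordinary category with finite limits, and let $T$ be an operation on $X$. By Lemma~\ref{lem:shelling}(1),
\begin{equation}\label{eq:boundary}
X(\partial P^{d+1})=X(\partial^\eps P^{d+1})\times_{X(S_{d-1})}X(\partial^{-\eps}P^{d+1}).
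\end{equation}
We extend $X$ to degree $d+1$ by the object $X(\partial^\eps P^{d+1})$, with boundary map $(\mathrm{id},T)$. Let $\Col_T$ be the $(d+1)$-coskeletal extension of the result. For sets, $(\Col_T)_N$ consists of the colorings of the $d$-skeleton of $P^N$ that obey $T$ on every $(d+1)$-face. In the reduced case these are the colorings of \cite{MM} for simplices, and those of \cite{KST} for cubes.

\begin{thm}\label{thm:main}
Let $\cC$ be a category with finite limits, $d\geq0$, and $\eps$ a sign. In both the simplicial and the cubical case:
\begin{enumerate}[label=(\arabic*)]
\item The functor $(X,T)\mapsto\Col_T$ is an equivalence from $\mathsf{Sol}_d^\eps(\cC)$ to the category of all $(d,\eps)$-Segal $\bP$-objects in $\cC$.
\item It restricts to an equivalence between the colored solutions with $T$ invertible and the fully $d$-Segal $\bP$-objects.
\end{enumerate}
\end{thm}

\begin{proof}
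(1) By \ref{K2} and \eqref{eq:boundary}, an extension $Z$ of $X$ to degree $d+1$ is a diagram
\[
X(\partial^\eps P^{d+1})\xleftarrow{\ u\ }Z_{d+1}\xrightarrow{\ v\ }X(\partial^{-\eps}P^{d+1})
\]
over $X(S_{d-1})$. It is Segal exactly when $u$ is invertible, and then it is isomorphic to the extension given by $T=vu^{-1}$. Between two such extensions, a morphism given in degrees at most $d$ extends to degree $d+1$ if and only if it commutes with the operations, and then it does so uniquely. By \ref{K1}, the functor $\Col$ is therefore an equivalence from all pairs $(X,T)$ to the $(d+1)$-coskeletal objects that are Segal in degree $d+1$.

Let $Z=\Col_T$, $P=P^{d+2}$, and $E=X(B_d^\eps(P))$. By Lemma~\ref{lem:step}, the restriction $Z(\partial^\eta P)\to E$ is invertible. Its inverse fills the facets $\sigma_1,\dots,\sigma_t$ one at a time using $T$. So under this isomorphism, the composite
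\[
Z(\partial^\eta P)\longrightarrow X(S_d(P))\longrightarrow E\times X(B_d^{-\eps}(P))
\]
is $(\mathrm{id},T^\eta)$. The second arrow is a monomorphism by \eqref{eq:glue}. It follows that
\[
Z_{d+2}=Z(\partial^-P)\times_{X(S_d(P))}Z(\partial^+P)\longrightarrow E
\]
is the equalizer of $T^-$ and $T^+$. Thus $Z$ is Segal in degree $d+2$ if and only if $T^-=T^+$.

We have identified $\mathsf{Sol}_d^\eps(\cC)$ with the $(d+1)$-coskeletal objects that are Segal in degrees $d+1$ and $d+2$. By Theorem~\ref{thm:coherence} with $m=0$, these are exactly the Segal objects.

(2) Let $Z$ be $(d,\eps)$-Segal. By Proposition~\ref{prop:half}(2), the map $Z_N\to Z(\partial^{-\eps}P^N)$ is invertible for $N>d+1$. By the same proposition for the sign $-\eps$, the object $Z$ is $(d,-\eps)$-Segal if and only if $v$ is invertible, that is, if and only if $T$ is.
\end{proof}

By Example~\ref{ex:reduced}, the restriction of this theorem to reduced semi-simplicial sets gives all five parts of \cite[Theorem~7.3]{MM}. For reduced semi-cubical sets, it answers the question at the end of \cite{MM}.

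\begin{cor}\label{cor:simplex}
For $n\geq1$ and either sign $\eps$, the category of set-theoretic solutions of the $n$-simplex equation is equivalent to the category of $(n-1,\eps)$-Segal semi-cubical sets with exactly one cube in each degree below $n-1$. The bijective solutions correspond to the fully $(n-1)$-Segal ones. \qed
\end{cor}

One direction of this corollary, namely that the inputs of a cube freely determine a permitted coloring, goes back to \cite{KST}.

\subsection{Linear solutions}

Colors can be removed by passing to vector spaces. Fix a field $\Bbbk$.

\begin{prop}\label{prop:linear}
Let $Z$ be a $\bP$-set such that $Z_{d+1}\to Z(\partial^\eps P^{d+1})$ is injective and $Z_{d+2}\to Z(\partial^\eta P^{d+2})$ is bijective for both $\eta$. Let $V=\Bbbk[Z_d]$. Define a linear map $\widehat T$ on the basis tensors indexed by the inputs of $P^{d+1}$ as follows. The tensor of inputs of an element $z\in Z_{d+1}$ goes to the tensor of outputs of $z$, and every other basis tensor goes to $0$. Then $\widehat T$ is a linear solution of the corresponding equation of Example~\ref{ex:reduced}.
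\end{prop}

\begin{proof}
The injectivity makes $\widehat T$ well defined. Let $x$ be a basis tensor indexed by the inputs of $P^{d+2}$. By Remark~\ref{rem:wiring}, the side $\eta$ of the equation is nonzero on $x$ exactly when there are elements of $Z_{d+1}$, one for each facet of sign $\eta$, that extend $x$ and agree on common $d$-faces. Such a family is unique, by the injectivity applied to one facet after another. Any two distinct facets of the same sign meet in a $d$-face, so the family is an element of $Z(\partial^\eta P^{d+2})\cong Z_{d+2}$.

Thus each side is nonzero on $x$ exactly when $x$ is the tensor of inputs of some $z\in Z_{d+2}$. In that case $z$ is unique, and both sides give its tensor of outputs.
\end{proof}

By Proposition~\ref{prop:half}(2), the hypotheses hold for every Segal $\bP$-set. For instance, the higher Segal partial groups of Hackney and Lynd~\cite{HL} give linear solutions of polygon equations.

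\subsection{From polygon equations to simplex equations}

We use the cubical form of the cobar construction of Adams and Baues~\cite{Ada,Bau}, written with the necklaces of \cite{DS}. The underlying combinatorics is that of the map from higher Bruhat orders to higher Stasheff--Tamari orders~\cite{KV,Ram}.

A simplex $\tau$ \textbf{straddles} a vertex $v$ if $\min\tau<v<\max\tau$. Let $L\geq1$ and $J=\{j_1<\dots<j_N\}\subset\{1,\dots,L-1\}$. The \textbf{necklace} $K=K(L,J)\subset\Delta^L$ consists of the simplices that straddle no vertex outside $J$. Its maximal simplices, called beads, are the intervals between consecutive vertices outside $J$.

For a face $\rho$ of $I^N$, let $K_\rho\subset K$ consist of the simplices that omit $j_i$ whenever $\rho\subset\partial_i^0$, and do not straddle $j_i$ whenever $\rho\subset\partial_i^1$. After renumbering the vertices, $K_\rho$ is the necklace determined by those $j_i$ for which $t_i$ is free on $\rho$. For a semi-simplicial set $Z$, restriction to the $K_\rho$ therefore defines a semi-cubical set
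\[
\Nec(Z)_N\coloneqq\{\,(L,J,x)\mid |J|=N,\ x\in Z(K(L,J))\,\}.
\]

\begin{lem}\label{lem:necklace}
For a sign $\eta$, consider the restrictions
\[
\phi\colon Z_{N+1}\to Z(\partial^\eta\Delta^{N+1}),\qquad\psi\colon\Nec(Z)_N\to\Nec(Z)(\partial^\eta I^N).
\]
If $N\geq2$ and $\phi$ is injective, then $\psi$ is injective. If $N\geq3$, then $\psi$ is bijective if and only if $\phi$ is.
\end{lem}

\begin{proof}
First consider $A=\Nec(*)$, where $*$ is the terminal semi-simplicial set. Encode $(L,J)$ by $b_i=j_i-i$ for $i\leq N$ and $b_{N+1}=L-N-1$. Then $A_N$ is the set of integer sequences
\[
0\leq b_1\leq\dots\leq b_{N+1}.
\]
Restriction to $\partial_i^\alpha$ deletes $b_i$ and adds $\alpha$ to the later entries. In an element of $A(\partial^\eta I^N)$, the facet of index $i$ prescribes every $b_l$ with $l\neq i$, and compatibility says that these prescriptions agree. For $N\geq2$ they determine a unique $b\in\bZ^{N+1}$. For $N\geq3$ this $b$ lies in $A_N$: the inequality $0\leq b_1$ is seen on the facet of index $2$, and $b_l\leq b_{l+1}$ is seen on any facet of index different from $l$ and $l+1$. So $A_N\to A(\partial^\eta I^N)$ is injective for $N\geq2$ and bijective for $N\geq3$.

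It remains to examine $\psi$ over a fixed $(L,J)\in A_N$. For facets $f,g$ of sign $\eta$ we have $K_{f\cap g}=K_f\cap K_g$. So the map on fibers is
\[
Z(K)\longrightarrow Z(K^\eta),\qquad K^\eta\coloneqq\bigcup_{s(f)=\eta}K_f .
\]
A simplex $\tau\in K$ lies outside $K^\eta$ exactly when it contains each $j_i$ with $(-1)^i=\eta$ and straddles each other $j_i$. This forces all of $J$ into one bead. So $K^\eta=K$ unless $J$ is an interval.

If $J$ is an interval, put $j_0=j_1-1$ and $j_{N+1}=j_N+1$, and identify the bead $[j_0,\dots,j_{N+1}]$ with $\Delta^{N+1}$. Straddling $j_1$ requires $j_0\in\tau$, and straddling $j_N$ requires $j_{N+1}\in\tau$. Hence the condition on $\tau$ says that it contains $j_i$ for all $0\leq i\leq N+1$ with $(-1)^i=\eta$, that is, $\tau\notin\partial^\eta\Delta^{N+1}$. So $K$ is obtained from $K^\eta$ by attaching $\Delta^{N+1}$ along $\partial^\eta\Delta^{N+1}$.

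The map on each fiber is therefore an identity or a base change of $\phi$, and for $L=N+1$ it is $\phi$ itself. Both assertions follow.
\end{proof}

\begin{thm}\label{thm:cobar}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For $d\geq3$, a semi-simplicial set $Z$ is $(d,\eps)$-Segal if and only if $\Nec(Z)$ is $(d-1,\eps)$-Segal.
\item For $n\geq6$, every colored set-theoretic solution $T$ of the $n$-gon or dual $n$-gon equation gives a colored set-theoretic solution of the $(n-3)$-simplex equation. The latter is bijective if and only if $T$ is.
\item For $n\geq5$, every such $T$ gives a linear solution $R$ of the $(n-3)$-simplex equation, from which $T$ can be read off.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:necklace} and Proposition~\ref{prop:half}(2). Part (2) follows from (1), applied for both signs, and Theorem~\ref{thm:main}.

For (3), put $d=n-3\geq2$ and $Z=\Col_T$. By Proposition~\ref{prop:half}(2) and Lemma~\ref{lem:necklace}, the semi-cubical set $\Nec(Z)$ satisfies the hypotheses of Proposition~\ref{prop:linear} with $d-1$ in place of $d$. This gives a linear solution $R$ of the $d$-simplex equation. For the necklace $K=\Delta^{d+1}$ we have $K^{\pm\eps}=\partial^{\pm\eps}\Delta^{d+1}$, so $R$ acts as $T$ on the basis tensors coming from this necklace.
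\end{proof}

\begin{ex}
Let $T$ be a solution of the pentagon equation on a set $X$, and write $T(x,y)=(x',y')$. An edge of $\Nec(\Col_T)$ is a triple $(L,\{p\},x)$ with $x\in X$. If we forget $L$ and write $x_p$ for the basis vector, the operator becomes
\[
R(x_p\otimes y_q)=
\begin{cases}
x_{p+1}\otimes y_q&\text{if }p>q,\\
x'_{p+1}\otimes y'_q&\text{if }p=q,\\
0&\text{if }p<q.
\end{cases}
\]
The Yang--Baxter equation can be checked directly. Both sides vanish on $x_p\otimes y_q\otimes z_r$ unless $p\geq q\geq r$, and then both produce the positions $(p+2,q+1,r)$. On the colors, both act as the identity if $p>q>r$, as $T_{12}$ if $p=q>r$, and as $T_{23}$ if $p>q=r$. If $p=q=r$, they act as $T_{12}T_{13}T_{23}$ and $T_{23}T_{12}$.
\end{ex}

\begin{rem}
The linear solutions of Theorem~\ref{thm:cobar}(3) vanish on incompatible tuples, so they are not invertible, even when $T$ is. We do not know whether, for bijective $T$ and general $n$, the colors in Theorem~\ref{thm:cobar}(2) can be removed while keeping invertibility.
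\end{rem}

\begin{thebibliography}{99}

\bibitem{Ada} J.~F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem{And} N.~Andruskiewitsch, \emph{On the quiver-theoretical quantum Yang--Baxter equation}, Selecta Math. (N.S.) \textbf{11} (2005), 203--246.

\bibitem{Bau} H.-J. Baues, \emph{Geometry of loop spaces and the cobar construction}, Mem. Amer. Math. Soc. \textbf{25} (1980), no.~230.

\bibitem{BS} V.~V. Bazhanov and Yu.~G. Stroganov, \emph{Conditions of commutativity of transfer matrices on a multidimensional lattice}, Teoret. Mat. Fiz. \textbf{52} (1982), 105--113.

\bibitem{DM} A.~Dimakis and F.~M\"uller-Hoissen, \emph{Simplex and polygon equations}, SIGMA \textbf{11} (2015), Paper 042.

\bibitem{DS} D.~Dugger and D.~I. Spivak, \emph{Rigidification of quasi-categories}, Algebr. Geom. Topol. \textbf{11} (2011), 225--261.

\bibitem{Dyc} T.~Dyckerhoff, \emph{Cyclic polytopes, orientals, and correspondences: some aspects of higher Segal spaces}, in Higher Segal spaces and applications, Contemp. Math. \textbf{838}, Amer. Math. Soc., 2026, 131--158.

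\bibitem{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math. \textbf{2244}, Springer, 2019.

\bibitem{GHS} J.~G\"odicke, Q.~P. Ho, and W.~H. Stern, \emph{The $(\infty,\infty)$-category of spans}, arXiv:2608.29495.

\bibitem{Hac} P.~Hackney, \emph{Coskeletality and the higher Segal conditions}, arXiv:2607.24476.

\bibitem{HL} P.~Hackney and J.~Lynd, \emph{Higher Segal spaces and partial groups}, arXiv:2507.05437.

\bibitem{KV} M.~M. Kapranov and V.~A. Voevodsky, \emph{Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders (list of results)}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{32} (1991), 11--27.

\bibitem{Kas} R.~M. Kashaev, \emph{The Heisenberg double and the pentagon relation}, St. Petersburg Math. J. \textbf{8} (1997), 585--592.

\bibitem{KS} R.~M. Kashaev and S.~M. Sergeev, \emph{On pentagon, ten-term, and tetrahedron relations}, Comm. Math. Phys. \textbf{195} (1998), 309--319.

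\bibitem{KST} I.~G. Korepanov, G.~I. Sharygin, and D.~V. Talalaev, \emph{Cohomologies of $n$-simplex relations}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 203--222.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem{MM} S.~M. Mihalache and T.~Mochida, \emph{Cohomology for solutions of polygon equations}, arXiv:2608.17263.

\bibitem{MM2} S.~M. Mihalache and T.~Mochida, \emph{Constructing solutions of simplex equations from polygon equations}, SIGMA \textbf{22} (2026), Paper 082; arXiv:2510.12905.

\bibitem{Pog} T.~Poguntke, \emph{Higher Segal structures in algebraic $K$-theory}, arXiv:1709.06510.

\bibitem{Ram} J.~Rambau, \emph{Triangulations of cyclic polytopes and higher Bruhat orders}, Mathematika \textbf{44} (1997), 162--194.

\bibitem{Str} R.~Street, \emph{The algebra of oriented simplexes}, J. Pure Appl. Algebra \textbf{49} (1987), 283--335.

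\bibitem{Wal} T.~Walde, \emph{Higher Segal spaces via higher excision}, arXiv:1906.10619.

\end{thebibliography}

\end{document}
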